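# Uniform large gap asymptotics at the hard edge for Muttalib–Borodin ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large gap asymptotics at the hard edge of the Muttalib–Borodin ensembles are known, including the multiplicative constant, when the parameters $\theta$ and $\alpha$ are fixed. We prove a formula that holds uniformly for all $\theta>0$ and $\alpha>-1$. Its error is at most an absolute constant times $\Lambda^{-2}$, where $\Lambda$ is an explicit large parameter. For $\theta$ in a compact set, the formula reduces to elementary terms and one value of Barnes' double gamma function, and it stays valid from fixed $\alpha$ up to the Tracy–Widom tail. These results follow from a lower tail formula, with error of optimal order, for exponential last passage percolation with arbitrary row and column parameters.

**AMS Subject Classification:** 41A60, 60B20, 60K35, 33B15, 35Q15.

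**Keywords:** Muttalib–Borodin ensembles, large gap probability, uniform asymptotics, last passage percolation, Riemann–Hilbert problems.

## 1. Introduction and main results

A Muttalib–Borodin ensemble [19] has density proportional to
$$\prod_{j<k}(x_k-x_j)(x_k^\theta-x_j^\theta)\prod_j w(x_j),\qquad \theta>0.$$
For the weights $x^\alpha e^{-x}$ on $(0,\infty)$ and $x^\alpha$ on $(0,1)$, with $\alpha>-1$, Borodin [7] showed that the rescaled points near the origin converge to the determinantal process with kernel
$$\mathbb K(x,y)=\theta\sum_{j,k\ge0}\frac{(-1)^{j+k}\,x^{j+\alpha/2}\,y^{k\theta+\alpha/2}}{j!\,k!\,\Gamma(\frac{1+\alpha+j}{\theta})\,\Gamma(1+\alpha+k\theta)\,(1+\alpha+j+k\theta)}.\tag{1.1}$$
This series is the residue expansion of the double contour integral used in [9, 11]. We study the gap probability $\mathcal P(s)=\det(1-\mathbb K|_{[0,s]})$.

For fixed $\theta$ and $\alpha$, Claeys, Girotti and Stivigny [11] proved that
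$$\mathcal P(s)=\mathsf C\exp\big(-\mathsf a s^{2\rho}+\mathsf b s^\rho+\mathsf c\ln s+O(s^{-\rho})\big),\qquad \rho=\frac{\theta}{1+\theta},\tag{1.2}$$
as $s\to\infty$, and they found $\mathsf a$ and $\mathsf b$. Charlier, Lenells and Mauersberger [9] determined $\mathsf c$ and $\mathsf C$, and showed that an expansion to all orders exists. Their $\mathsf C$ contains a regularized sum $d(\theta,\alpha)$, which they evaluated for rational $\theta$. Their proof starts from the Bessel case $\theta=1$, settled in [14, 16]. They later found the constant for the Meijer-$G$ kernel [10].

In these works $\alpha$ is fixed and $\theta$ stays away from $0$ and $\infty$. This excludes the transitions between the hard edge law and the Gumbel and Tracy–Widom laws [6, 18]. We remove both restrictions.

### 1.1 Main results

Let $(a_j)$ and $(b_k)$ be nonempty lists of real numbers with $a_j+b_k>0$ for all $j,k$. Let $(t_l)$ be the list of all $b_k$ and all $-a_j$. For $\beta=x+iy$ with $y>0$, define $v_j,u_k>0$ by
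$$a_j+x=\tfrac y2(v_j^{-1}-v_j),\qquad b_k-x=\tfrac y2(u_k^{-1}-u_k).$$
Then $u_kv_j<1$. Set
$$\mathcal T(\beta)=\sum_l\frac1{|t_l-\beta|},\qquad X(\beta)=\sum_j\frac{2v_j^2}{1+v_j^2}-\sum_k\frac{2u_k^2}{1+u_k^2},\qquad \lambda(\beta)=y^2\sum_l\frac{t_l-\bar\beta}{|t_l-\beta|^3}.$$
Given $T$, we determine $\beta$ from the equations
$$\mathcal T(\beta)=T,\qquad X(\beta)=0.\tag{1.3}$$
At this point $\beta$, and with $\ell(w)=\ln(1+w)-w$, we define $\Lambda=|\lambda|$ and
$$\mathcal F=\sum_{j,k}\ell(-u_kv_j)-\frac12\sum_{k,k'}\ell(u_ku_{k'})-\frac12\sum_{j,j'}\ell(v_jv_{j'})-\frac{W^2}2,\qquad W=\sum_k\frac{u_k^3}{1+u_k^2}+\sum_j\frac{v_j^3}{1+v_j^2}.\tag{1.4}$$

The kernel (1.1) corresponds to the infinite lists
$$a_j=j+\tfrac12,\qquad b_k=\delta+\theta(k+\tfrac12)\quad(j,k\ge0),\qquad \delta=\alpha+\tfrac{1-\theta}2,\qquad T=-\ln s.\tag{1.5}$$
Here $\mathcal T$ means the limit as $N\to\infty$ of its sum over $j,k<N$ minus $\rho^{-1}\ln N$. All other series converge absolutely. We also put
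$$\omega=(1+\theta)\,\theta^{\frac{1-\theta}{1+\theta}}s^\rho,\qquad q=1-\frac\delta\omega,\qquad \Lambda_*=\frac{4\omega q^{3/2}}{\sqrt{(\theta+q)(1+\theta q)}}\quad(q>0).$$

**Theorem 1.1 (Uniform large gap asymptotics).** *There are absolute constants $\Lambda_0$ and $K$ with the following property. For all $\theta>0$, $\alpha>-1$ and $s>0$ with $q>0$ and $\Lambda_*\ge\Lambda_0$, the equations (1.3) for the lists (1.5) have a unique solution, $|\Lambda-\Lambda_*|\le K$, and*
$$\Big|\ln\mathcal P(s)-\mathcal F+\frac1{12}\ln\frac\Lambda4-\zeta'(-1)\Big|\le\frac K{\Lambda^2}.$$

Let $\Gamma_2$ be Barnes' double gamma function [4] with periods $1$ and $\theta$, normalized by
$$\ln\Gamma_2(z)=\partial_\sigma\zeta_2(\sigma,z)\big|_{\sigma=0},\qquad \zeta_2(\sigma,z)=\sum_{j,k\ge0}(z+j+k\theta)^{-\sigma}.$$

**Theorem 1.2 (Explicit form).** *Let $\theta$ range over a compact subset of $(0,\infty)$. Uniformly for all $\alpha>-1$ and $s>0$ such that $q>0$ and $\Lambda_*$ is sufficiently large,*
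$$\begin{aligned}\ln\mathcal P(s)={}&-\frac{\omega^2}{4\theta}+\frac{\delta\omega}\theta+\frac{(1-\theta)^2-12\delta^2}{24\theta}\ln\omega-\frac18\ln\Big(1-\frac\delta\omega\Big)\\&+\frac{\ln\theta}{24}+\zeta'(-1)-\ln\Gamma_2(1+\alpha)+O\Big(\frac{\omega}{(\omega-\delta)^3}\Big).\end{aligned}\tag{1.6}$$

**Remark 1.3 (Fixed parameters).** Write $\omega=\omega_1s^\rho$. Formula (1.6) gives
$$\mathsf c=\frac{(1-\theta)^2-12\delta^2}{24(1+\theta)},\qquad \mathsf C=\frac{e^{\zeta'(-1)}\,\theta^{1/24}\,\omega_1^{\mathsf c/\rho}}{\Gamma_2(1+\alpha)}.$$
It also replaces the error in (1.2) by $\frac{\delta}{8\omega_1}s^{-\rho}+O(s^{-2\rho})$. These values of $\mathsf c$ and $\mathsf C$ agree with [9, Theorem 1.1]. Indeed, $\Gamma_2(z+\theta)=\sqrt{2\pi}\,\Gamma_2(z)/\Gamma(z)$ and (7.3) below give, for every $\theta>0$,
$$d(\theta,\alpha)=\ln\Gamma_2(1+\alpha+\theta)+\frac{1+6\alpha^2+\theta(3+\theta)+6\alpha(1+\theta)}{12\theta}\ln\theta.$$

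**Remark 1.4 (Large $\alpha$).** Put $\chi^3=2\omega^2q^3/\theta$. If $\alpha\to\infty$, $\chi\to\infty$ and $q\chi^3\to0$, then (1.6) and (7.3) give
$$\ln\mathcal P(s)=-\tfrac1{12}\chi^3-\tfrac18\ln\chi+\tfrac1{24}\ln2+\zeta'(-1)+o(1).$$
This is the Tracy–Widom tail, with the constant found in [2, 13].

Both theorems come from a result about finite lists. Attach to the sites $(j,k)$ of a rectangle independent exponential weights with rates $a_j+b_k$. Let $\mathsf L$ be the maximal weight of an up-right path between opposite corners. Put
$$T_*=\min_x\Big(\sum_j\frac1{a_j+x}+\sum_k\frac1{b_k-x}\Big),$$
where $x$ ranges over the interval on which all denominators are positive.

**Theorem 1.5 (Lower tail of last passage percolation).** *For $0<T<T_*$, the equations (1.3) have a unique solution. There are absolute constants $\Lambda_0$ and $K$ such that, for all finite lists and all such $T$ with $\Lambda\ge\Lambda_0$,*
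$$\Big|\ln\mathbb P(\mathsf L\le T)-\mathcal F+\frac1{12}\ln\frac\Lambda4-\zeta'(-1)\Big|\le\frac K{\Lambda^2}.\tag{1.7}$$
*The exponent $2$ cannot be increased.*

**Remark 1.6 (Range of validity).** For an $N\times N$ square with all rates equal to $1$, we have $\Lambda=2N(1-(T/4N)^2)^{3/2}$. Thus (1.7) covers $0<T\le4N-\mathrm{const}\cdot N^{1/3}$. Leading order tail estimates for homogeneous models were obtained in [3, 5]. When $\Lambda$ stays bounded, the left-hand side of (1.7) need not tend to zero, as (5.1) shows. We do not prove a bound for $\Lambda<\Lambda_0$.

### 1.2 Outline of proofs

The approach of [9] integrates a differential identity in $\theta$. We work instead with a finite Hankel determinant and move the points $t_l$ while keeping $\beta=i$. Three facts make the estimates uniform.

1. The phase is governed by a function $M$ that maps the upper half-plane to the lower one. This allows steepest descent contours that do not depend on the parameters.
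2. A loop equation gives the logarithmic derivative of the determinant with an error of order $\Lambda^{-3}$.
3. Bringing extra points in from $\pm\infty$ increases $\Lambda$, and the total error along the way is $O(\Lambda^{-2})$. The deformation ends at a Hilbert determinant.

The contour configuration resembles the one in [11]. Our Riemann–Hilbert (RH) problem is that of rational interpolation of the exponential function, studied in [12, 21]. The loop equation and the form of the term $-\frac1{12}\ln\Lambda$ are familiar from matrix models [1]. Fixing the constant at an explicitly solvable degenerate case follows [13].

### 1.3 Organization of the paper

Section 2 introduces the Hankel determinant and its RH problem, which we analyze in Section 3. Section 4 proves the differential identity. Sections 5, 6 and 7 prove Theorems 1.5, 1.1 and 1.2, respectively. Unless stated otherwise, $c>0$, $K$ and all implied constants are absolute. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$.

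## 2. Preliminary results

### 2.1 The point $\beta$

Put $Z=y(\mathcal T-T)$. We extend $\mathcal F$ to all $\beta$ in the upper half-plane by adding $Z/2$ to $W$.

Write $t_l=x+y\sinh\eta_l$, so that $u_k=e^{-\eta_l}$ if $t_l=b_k$, and $v_j=e^{\eta_l}$ if $t_l=-a_j$. For two lists of the same finite length $N$,
$$X=\sum_l\tanh\eta_l,\qquad W=\sum_ku_k+\sum_jv_j-\frac{Ty}2.$$
Using $a_j+b_k=\frac y2(1-u_kv_j)(u_k+v_j)/(u_kv_j)$, we can then rewrite (1.4) as
$$\mathcal F=\sum_{j,k}\ln(a_j+b_k)-\frac T2\sum_j(a_j+b_j)+\mathcal S,\tag{2.1}$$
$$\mathcal S=-\frac{T^2y^2}8+\frac{Ty}2\sum_l\cosh\eta_l-\frac12\sum_{l,l'}\ln\Big(2\cosh\frac{\eta_l+\eta_{l'}}2\Big)-N^2\ln\frac y2.$$

**Lemma 2.1.** *For finite lists and for the lists (1.5),*
$$\lambda\,d\beta=y^2d\mathcal T-iy\,dX,\qquad |d\lambda|\le4|\lambda|\,|d\beta|/y.\tag{2.2}$$
*For each $y>0$, there is exactly one $x=x(y)$ with $X=0$, and $\mathcal T$ is strictly decreasing along this curve. For finite lists, its range on the curve is $(0,T_*)$. For lists of equal finite length and for (1.5),*
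$$\partial_x\mathcal F=\frac{XZ}{2y},\qquad\partial_y\mathcal F=\frac{X^2-Z^2}{4y}.\tag{2.3}$$

*Proof.* The identity in (2.2) follows by differentiating each term. The inequality follows from
$$|d(\lambda/y^2)|\le2\sum_l|t_l-\beta|^{-3}|d\beta|,\qquad \operatorname{Im}\lambda=y^3\sum_l|t_l-\beta|^{-3}.$$

The function $X$ is strictly decreasing in $x$ and changes sign. On its zero set, (2.2) gives $dy/d\mathcal T=y^2\operatorname{Im}(1/\lambda)<0$. For finite lists, $\mathcal T\to0$ as $y\to\infty$. As $y\to0$,
$$2X/y^2\to\sum_j(a_j+x)^{-2}-\sum_k(b_k-x)^{-2}$$
on the interval defining $T_*$. Hence $x(y)$ tends to the minimizer and $\mathcal T\to T_*$.

To get (2.3), differentiate $\mathcal S$ using $y\partial_x\eta_l=-\operatorname{sech}\eta_l$, $y\partial_y\eta_l=-\tanh\eta_l$ and
$$\begin{aligned}\tanh\tfrac{\eta+\eta'}2\,(\operatorname{sech}\eta+\operatorname{sech}\eta')&=\tanh\eta\operatorname{sech}\eta'+\operatorname{sech}\eta\tanh\eta',\\ \tanh\tfrac{\eta+\eta'}2\,(\tanh\eta+\tanh\eta')&=1+\tanh\eta\tanh\eta'-\operatorname{sech}\eta\operatorname{sech}\eta'.\end{aligned}$$
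The identities pass to the lists (1.5) by locally uniform convergence of their truncations, with $T$ replaced by $T+\rho^{-1}\ln N$. ∎

### 2.2 A Hankel determinant

For two lists of length $N$, it is known [8, 18] that
$$\mathbb P(\mathsf L\le T)=\frac{\det\big(\int_0^Te^{-(a_j+b_k)r}dr\big)}{\det\big(\frac1{a_j+b_k}\big)},\tag{2.4}$$
interpreted by continuity when parameters coincide. For $\mathbf t\in\mathbb R^{2N}$ and $T>0$, put
$$Q(z)=\prod_l(z-t_l),\qquad \mathsf w(z)=\frac{e^{Tz}}{Q(z)},\qquad H=\det\Big(\oint z^{j+k}\mathsf w(z)\frac{dz}{2\pi i}\Big)_{j,k=0}^{N-1},\qquad\tau=e^{-\frac T2\sum t_l}|H|.$$
The contour is a counterclockwise circle enclosing all $t_l$.

Replace the monomials by $\prod_{j'\ne j}(z+a_{j'})$ in the rows and by $\prod_{k'\ne k}(z-b_{k'})$ in the columns. The entries become $(e^{Tb_k}-e^{-Ta_j})/(a_j+b_k)$. With $\Delta$ the Vandermonde determinant, this gives
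$$\tau=e^{\frac T2\sum(a_j+b_j)}\,\frac{\det\big(\int_0^Te^{-(a_j+b_k)r}dr\big)}{\Delta(a)\Delta(b)}.\tag{2.5}$$

The right-hand side is positive for all real $a$ and $b$. This follows from Andréief's identity, because $\det(e^{-a_jr_k})/(\Delta(a)\Delta(r))$ is continuous and never zero by the Harish-Chandra–Itzykson–Zuber formula. So $H\ne0$ for every real $\mathbf t$. Formula (2.5) also shows that $\tau$ is invariant under $\mathbf t\mapsto-\mathbf t$.

Cauchy's determinant, (2.1) and (2.4) now give
$$\ln\mathbb P(\mathsf L\le T)-\mathcal F=\ln\tau-\mathcal S.\tag{2.6}$$

### 2.3 RH problem for $Y$

Since $H\ne0$, the following problem has a unique solution [17].

- (a) $Y$ is analytic off the circle.
- (b) $Y_+=Y_-\begin{pmatrix}1&\mathsf w\\0&1\end{pmatrix}$ on the circle, where $+$ is the inner side.
- (c) $Y=(I+Y_1/z+O(z^{-2}))z^{N\sigma_3}$ as $z\to\infty$.

For any parameter, the Christoffel–Darboux formula gives $\partial\ln H=\oint(Y^{-1}Y')_{21}\,\partial\mathsf w\,\frac{dz}{2\pi i}$. By (b),
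$$\mathsf w\,(Y^{-1}Y')_{21}=(Y_-^{-1}Y_-')_{11}-(Y_+^{-1}Y_+')_{11}.$$
Taking residues, we obtain
$$\partial_{t_l}\ln H=-(Y^{-1}Y')_{11}(t_l),\qquad\partial_T\ln H=-(Y_1)_{11}.\tag{2.7}$$

Inside the circle, write $Y=(\mathbf y_1,\mathbf y_0)$. Both columns extend to real entire functions. With $\mathbf y_2=Q\mathbf y_0-e^{Tz}\mathbf y_1$, we have $(\mathbf y_1,\mathbf y_2)=(I+O(1/z))z^N$ as $z\to\infty$. We set
$$\psi_1=e^{Tz/2}\mathbf y_1,\qquad\psi_2=e^{-Tz/2}\mathbf y_2,\qquad\psi_0=\psi_1+\psi_2=e^{-Tz/2}Q\mathbf y_0.$$

## 3. Steepest descent analysis

From now until the end of Section 5 we take $\beta=i$. Put $m_l=(1+t_l^2)^{-1/2}$. We call $\mathbf t\in\mathbb R^{2N}$ *balanced* if $N$ is even and $\sum m_lt_l=0$. For such $\mathbf t$ we set $T=\sum m_l$, so that (1.3) holds. Define
$$M(z)=\sum_l\frac{m_l}{z-t_l},\qquad\text{so that}\qquad\lambda=-M(i)=\sum_lm_l^3(t_l+i).$$
In this section, $\mathbf t$ is balanced and $\operatorname{Re}\lambda\ge0$.

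Let $r_0$ be the branch of $\sqrt{1+z^2}$ that is positive on $\mathbb R$, with cuts from $\pm i$ to $\pm i\infty$. Write $z=\sinh\xi$ and $r_0=\cosh\xi$, and put
$$g_0=e^{Tr_0/2}\prod_l\sqrt2\sinh\frac{\xi-\eta_l}2,\qquad\tilde g_0=e^{-Tr_0/2}\prod_l\sqrt2\cosh\frac{\xi+\eta_l}2.$$
Then $g_0\tilde g_0=Q$, and $\tilde g_0$ has no zeros. Since $\mathbf t$ is balanced, $g_0/\tilde g_0$ equals $1$ at $z=i$ and has logarithmic derivative
$$\frac1{r_0}\Big(Tz+\sum_l\frac{1}{m_l(z-t_l)}\Big)=r_0M.$$
Hence $g_0/\tilde g_0=e^{h_0}$, where $h_0(z)=\int_i^zr_0M$. Note that $e^{h_0}$ is analytic near $\mathbb R$ and vanishes at every $t_l$.

### 3.1 The contours

Let $\phi(z)=\int_i^zr_0$. This is a Schwarz–Christoffel map of the first quadrant onto
$$\{\operatorname{Im}\phi>-\pi/4\}\setminus\{\operatorname{Re}\phi\le0,\ \operatorname{Im}\phi\le0\}.$$
It satisfies $\phi(-\bar z)=-\overline{\phi(z)}$.

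For $\epsilon>0$, let $\Sigma_1^\epsilon$ and $\Sigma_2^\epsilon$ be the preimages in the first and second quadrants of the curve
$$\phi=ip-\epsilon(\sqrt{1+p}-1),\qquad p\ge0.$$
They run from $i$ to infinity, with asymptotic directions $\pi/4$ and $3\pi/4$. Let $\Sigma_0^\epsilon$ consist of the preimage in the first quadrant of
$$\phi=-ip+\epsilon\min(p,\pi/8),\qquad0\le p\le\pi/4,$$
together with its complex conjugate. It joins $-i$ to $i$.

For a small absolute $\epsilon_0$, set $\Sigma_j=\Sigma_j^{2\epsilon_0}$. Let $\Sigma$ be the union of $\Sigma_0$ and the four unbounded curves $\Sigma_1,\Sigma_2,\bar\Sigma_1,\bar\Sigma_2$. Let $\mathbb D$ and $\mathbb D'$ be the unions of the disks around $\pm i$ with radii $\delta_0$ and $2\delta_0$, respectively. The absolute constant $\delta_0$ is small compared with $\epsilon_0$.

**Lemma 3.1.** *Within distance $c$ of $\Sigma_0\setminus\mathbb D$, we have $|e^{h_0}|\le e^{-c\Lambda}$. Within distance $c$ of the parts of the four unbounded curves outside $\mathbb D$, we have $|e^{-h_0}|\le e^{-c\Lambda|z|}$.*

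*Proof.* By symmetry, we may assume $\operatorname{Im}z>0$. Put
$$\mu=-\operatorname{Im}M(z)=\operatorname{Im}z\sum_l\frac{m_l}{|z-t_l|^2},\qquad\varsigma=\frac{\operatorname{Im}z}{(1+|z-i|)^2}.$$
Since $m_l|z-t_l|\le1+|z-i|$, we have
$$\mu\ge\varsigma\operatorname{Im}\lambda,\qquad|M(z)+\lambda|\le|z-i|\sum_l\frac{m_l^2}{|z-t_l|}\le\frac\mu\varsigma.$$
Therefore, for $0\le\epsilon'\le\varsigma/2$,
$$\operatorname{Re}\big((i-\epsilon')M(z)\big)\ge\mu+\epsilon'\operatorname{Re}\lambda-\frac{\epsilon'\mu}\varsigma\ge\epsilon'(\operatorname{Im}\lambda+\operatorname{Re}\lambda)\ge\epsilon'\Lambda.\tag{3.1}$$

Let $\epsilon\le1$. On $\Sigma_1^\epsilon$ and $\Sigma_2^\epsilon$ we have $|z|\asymp\sqrt{1+p}$ and $\varsigma\ge c/\sqrt{1+p}$, because $\phi=\pm z^2/2+O(\ln|z|)$ at infinity. On the part $p\le\pi/8$ of $\Sigma_0^\epsilon$, we have $\varsigma\ge c$.

Now choose $\epsilon_0$ small and let $\epsilon\le3\epsilon_0$. Along each of the three curves, $d\phi/dp=\pm(i-\epsilon')$ with $0\le\epsilon'\le\varsigma/2$. Since $dh_0=M\,d\phi$, integration of (3.1) gives
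$$\operatorname{Re}h_0\ge\epsilon\Lambda(\sqrt{1+p}-1)\ \text{ on }\Sigma_1^\epsilon\cup\Sigma_2^\epsilon,\qquad\operatorname{Re}h_0\le-\epsilon\Lambda\min(p,\pi/8)\ \text{ on }\Sigma_0^\epsilon.$$
The curves with $\epsilon_0\le\epsilon\le3\epsilon_0$ and their conjugates cover a neighborhood of fixed width of $\Sigma\setminus\mathbb D$. At infinity, this holds because $|\phi'|\asymp\sqrt{1+p}$. ∎

### 3.2 The transformation $Y\mapsto S$

The contour $\Sigma$ divides the plane into upper, lower, left and right regions. Let $r$ be the branch of $\sqrt{1+z^2}$ cut along $\Sigma_0$ with $r\sim z$ at infinity. With $w=z+r$ and $\varrho=e^{-\sum\eta_l/2}$, define
$$g=\varrho\,e^{Tr/2}(2w)^{-N}\prod_l(w-e^{\eta_l}),\qquad\tilde g=Q/g.$$
Replacing $r$ by $-r$ interchanges $g$ and $\tilde g$. The triple $(r,g,\tilde g)$ equals $(r_0,g_0,\tilde g_0)$ in the right region and $(-r_0,\tilde g_0,g_0)$ in the left region. As $z\to\infty$,
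$$e^{-Tz/2}g=\varrho z^N\Big(1+\frac1z\Big(\frac T4-\frac12\sum_le^{\eta_l}\Big)+O(z^{-2})\Big).\tag{3.2}$$

Set
$$S=\varrho^{\sigma_3}\Psi\begin{pmatrix}1/g&0\\0&1/\tilde g\end{pmatrix},\qquad\Psi=\begin{cases}(\psi_1,\psi_2)&\text{in the upper and lower regions},\\(\psi_0,\psi_2)&\text{in the right region},\\(\psi_1,\psi_0)&\text{in the left region}.\end{cases}$$
Since $Q$ divides $\psi_0$, the matrix $S$ is analytic off $\Sigma$. It satisfies $\det S=1$, $S(\bar z)=\overline{S(z)}$, and $S=I+S_1/z+O(z^{-2})$ at infinity. Its jumps are
$$\begin{aligned}S_{\rm right}&=S_{\rm upper/lower}\begin{pmatrix}1&0\\e^{-h_0}&1\end{pmatrix}&&\text{on }\Sigma_1\cup\bar\Sigma_1,\\ S_{\rm left}&=S_{\rm upper/lower}\begin{pmatrix}1&e^{-h_0}\\0&1\end{pmatrix}&&\text{on }\Sigma_2\cup\bar\Sigma_2,\\ S_{\rm left}&=S_{\rm right}B,\quad B=\begin{pmatrix}e^{h_0}&1\\-1&0\end{pmatrix}&&\text{on }\Sigma_0.\end{aligned}\tag{3.3}$$

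### 3.3 Asymptotics of $S$

**Proposition 3.2.** *There is an absolute $\Lambda_1$ such that, for $\Lambda\ge\Lambda_1$, the matrix $\Xi=S^{-1}S'$ satisfies*
$$\Xi=O(1),\qquad\frac12\operatorname{Tr}\Xi^2=-\frac1{4(1+z^2)^2}+O(\Lambda^{-2}).$$
*These estimates are uniform outside $\mathbb D'$, including boundary values on $\Sigma$.*

*Proof.* **Global parametrix.** Put $P^\infty=\gamma^{\sigma_2}$, where $\gamma=\big(\frac{z-i}{z+i}\big)^{1/4}$ is cut along $\Sigma_0$ and tends to $1$ at infinity. Then $P^\infty_{\rm left}=P^\infty_{\rm right}\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ on $\Sigma_0$.

**Local parametrix.** Near $i$, let $h=\int_i^zrM$, so that $e^h=g/\tilde g$. For $|z-i|\le1/2$,
$$|M(z)+\lambda|\le2|z-i|\sum_lm_l^3\le2\Lambda|z-i|.\tag{3.4}$$
Thus $h=-\lambda\big(\int_i^zr\big)(1+O(z-i))$. The equation $\frac43f^{3/2}=-h$ therefore defines a conformal map $f$ near $i$, with $|f|\asymp\Lambda^{2/3}|z-i|$, on a disk of fixed radius.

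We have $0<\arg\lambda\le\pi/2$. Going counterclockwise from $\Sigma_0$, the argument of $\int_i^zr$ along $\Sigma_j$ tends at $i$ to $(j-\frac12)\pi+\kappa_j$. Here $\kappa_0=\arctan2\epsilon_0$ and $\kappa_1=\kappa_2=\arctan\epsilon_0$. For small $\delta_0$, it follows that
$$|\arg f-2\pi j/3|\le\pi/3-c\quad\text{on }\Sigma_j\text{ in the disk},\qquad j=0,1,2.\tag{3.5}$$

Let $A_j$ be the column formed by $e^{2\pi ij/3}\mathrm{Ai}(e^{2\pi ij/3}f)$ and its $f$-derivative. Then $A_0=-A_1-A_2$. Define $\Phi$ in the same way as $\Psi$, with $(\psi_0,\psi_1,\psi_2)$ replaced by $(A_0,-A_1,-A_2)$. By (3.5), the Airy expansions [20, §9.7] apply uniformly in each region. They give
$$\Phi e^{-h\sigma_3/2}=f^{-\sigma_3/4}N_0\Big(I-\frac{\sigma_3+6i\sigma_1}{36h}+O(h^{-2})\Big),\qquad N_0=\frac1{2\sqrt\pi}\begin{pmatrix}1&i\\-1&i\end{pmatrix}.$$

The matrices $f^{-\sigma_3/4}N_0$ and $P^\infty$ have the same jump. Hence $P^\infty N_0^{-1}f^{\sigma_3/4}$ is analytic in the disk. We define
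$$P=P^\infty N_0^{-1}f^{\sigma_3/4}\,\Phi\, e^{-h\sigma_3/2}$$
near $i$, and $P(z)=\overline{P(\bar z)}$ near $-i$. In the upper disk, $Q^{1/2}=ge^{-h/2}$ is analytic and nonzero, and
$$Se^{h\sigma_3/2}=Q^{-1/2}\varrho^{\sigma_3}\Psi.\tag{3.6}$$
Since $\Psi\Phi^{-1}$ is analytic, so is $SP^{-1}$.

**The solution $R$.** Put $R=SP^{-1}$ in $\mathbb D$ and $R=S(P^\infty)^{-1}$ outside. On the clockwise circles $\partial\mathbb D$, the jump of $R$ is $I+J^{(1)}+O(\Lambda^{-2})$. On the upper circle,
$$J^{(1)}=-\frac1{36h}P^\infty(\sigma_3+6i\sigma_1)(P^\infty)^{-1}=O(\Lambda^{-1}),$$
and on the lower one $J^{(1)}$ is given by conjugation. Since $P^\infty$ commutes with $\sigma_2$, we have $\operatorname{Tr}(J^{(1)}\sigma_2)=0$.

By Lemma 3.1, the jump on $\Sigma\setminus\mathbb D$ is $I+O(e^{-c\Lambda(1+|z|)})$. It extends analytically, with the same bound, to strips of fixed width. The contour does not depend on $\mathbf t$. Small norm theory [15, Section 7] therefore gives, for $\Lambda\ge\Lambda_1$,
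$$R=I+R^{(1)}+O(\Lambda^{-2}),\qquad R^{(1)}(z)=\int_{\partial\mathbb D}\frac{J^{(1)}(\zeta)}{\zeta-z}\frac{d\zeta}{2\pi i}.$$
By deforming $\Sigma$ within the strips and using Cauchy's estimate, this expansion and its derivative hold uniformly outside $\mathbb D'$, up to $\Sigma$.

In particular, $R^{-1}R'=O(\Lambda^{-1})$ and $\operatorname{Tr}(R^{-1}R'\sigma_2)=O(\Lambda^{-2})$. The proposition now follows from
$$\Xi=(P^\infty)^{-1}\Big(R^{-1}R'+\frac{\gamma'}\gamma\sigma_2\Big)P^\infty,\qquad\frac{\gamma'}\gamma=\frac i{2(1+z^2)}.\qquad∎$$

## 4. Differential identity in $\mathbf t$

For balanced $\mathbf t$, define
$$E(\mathbf t)=\ln\tau-\mathcal S+\frac1{12}\ln\frac\Lambda4-\zeta'(-1).$$

**Proposition 4.1.** *Along any smooth path of balanced vectors with $\Lambda\ge\Lambda_1$,*
$$|dE|\le K\Lambda^{-3}\sum_lm_l^4\,|dt_l|.$$

The statement is pointwise and invariant under $\mathbf t\mapsto-\mathbf t$, so we may assume $\operatorname{Re}\lambda\ge0$. Put
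$$\Omega=r\,\Xi_{11},\qquad\Omega_\infty=\lim_{z\to\infty}z\Omega(z)=-(S_1)_{11}.$$

**Lemma 4.2.** *We have $d(\ln\tau-\mathcal S)=\Omega_\infty\,dT+\sum_lm_l\Omega(t_l)\,dt_l$. If $t_l\in\Sigma_0$, the left boundary value is used.*

*Proof.* We compute the partial derivatives in $T$ and $t_l$ with $\beta=i$ fixed. By (2.7) and (3.2),
$$\partial_T\ln\tau=-\frac T4+\frac12\sum_l\cosh\eta_l-(S_1)_{11}=\partial_T\mathcal S+\Omega_\infty.$$

Near the real axis, put $\hat S=\varrho^{\sigma_3}(\mathbf y_1,\mathbf y_0)(e^{-Tz/2}\tilde g_0)^{-\sigma_3}$. This equals $S$ in the left region and $SB$ in the right region. Hence $(\hat S^{-1}\hat S')_{11}$ equals $\Xi_{11}$ on the left and $-\Xi_{11}-e^{h_0}\Xi_{21}$ on the right. At $t_l$ it equals $-m_l\Omega(t_l)$ in both cases. So (2.7) gives
$$\partial_{t_l}\ln\tau=m_l\Omega(t_l)-\frac{\tilde g_0'}{\tilde g_0}(t_l).$$
Finally,
$$-\frac{\tilde g_0'}{\tilde g_0}(t_l)=\frac T2\tanh\eta_l-\frac{m_l}2\sum_{l'}\tanh\frac{\eta_l+\eta_{l'}}2=\partial_{t_l}\mathcal S.\qquad∎$$

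*Proof of Proposition 4.1.* **The loop equation.** By (3.6), $\hat\Psi=Se^{h\sigma_3/2}$ is piecewise a constant right multiple of one invertible analytic matrix. Hence
$$\frac12\operatorname{Tr}(\hat\Psi^{-1}\hat\Psi')^2=\frac12\operatorname{Tr}\Xi^2+M\Omega+\frac{(1+z^2)M^2}4$$
is analytic on the closed upper disk of $\mathbb D'$. The right-hand side is also analytic on the lower disk, by symmetry. By (3.4), $|M|\ge\Lambda/2$ on these disks. Proposition 3.2 therefore shows that, on $\partial\mathbb D'$,
$$\Omega=\frac1{4(1+z^2)^2M}+(\text{a function analytic on }\overline{\mathbb D'})+O(\Lambda^{-3}).$$

By (3.3) and $\Xi=O(1)$, the jump of $\Omega$ outside $\mathbb D'$ is $O(|z||e^{-h_0}|)$ on the unbounded curves and $O(|e^{h_0}|)$ on $\Sigma_0$. Since $\Omega=O(1/z)$ at infinity, Cauchy's formula gives, for $z$ outside $\overline{\mathbb D'}$,
$$\Omega(z)=\oint_{\partial\mathbb D'}\frac{1}{4(1+\zeta^2)^2M(\zeta)(z-\zeta)}\frac{d\zeta}{2\pi i}+\int\frac{d\nu(\zeta)}{z-\zeta}.\tag{4.1}$$
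Here the circles are counterclockwise. The measure $\nu$ has density $O(\Lambda^{-3})$ on $\partial\mathbb D'$. On $\Sigma\setminus\mathbb D'$, its density obeys the jump bounds just stated.

We claim that, for every $l$,
$$\int(1+|\zeta|^2)\frac{|d\nu(\zeta)|}{|\zeta-t_l|}\le K\Lambda^{-3}m_l.\tag{4.2}$$
On the circles and the unbounded curves, $|\zeta-t_l|\ge c/m_l$, so Lemma 3.1 suffices. On $\Sigma_0$, the same argument works unless $t_l$ is close to $\zeta$. In that case $m_l\asymp1$, and $e^{h_0(t_l)}=0$ together with Lemma 3.1 and Cauchy's estimate gives $|e^{h_0(\zeta)}|\le Ke^{-c\Lambda}|\zeta-t_l|$. This proves (4.2). It also justifies (4.1) at $z=t_l\in\Sigma_0$.

**Evaluation.** Along a balanced path, $\sum m_l^3dt_l=0$ and $dT=-\sum t_lm_l^3dt_l$. Consequently,
$$dT-\sum_l\frac{m_l\,dt_l}{\zeta-t_l}=(1+\zeta^2)\,\vartheta(\zeta),\qquad\vartheta(\zeta):=-\sum_l\frac{m_l^3\,dt_l}{\zeta-t_l}.$$
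Lemma 4.2, (4.1) and (4.2) give
$$d(\ln\tau-\mathcal S)=\oint_{\partial\mathbb D'}\frac{\vartheta(\zeta)}{4(1+\zeta^2)M(\zeta)}\frac{d\zeta}{2\pi i}+O\Big(\Lambda^{-3}\sum_lm_l^4|dt_l|\Big).$$
Moreover,
$$d\big(M(i)\big)=-\sum_l\frac{m_l^3(2t_l+i)}{i-t_l}dt_l=3i\,\vartheta(i).$$
The residue at $i$ is therefore $-\frac1{24}d\ln M(i)$, and the residue at $-i$ is its conjugate. Their sum is $-\frac1{12}d\ln\Lambda$. ∎

## 5. Proof of Theorem 1.5

Existence and uniqueness of $\beta$ follow from Lemma 2.1.

Append to the lists finitely many entries that tend to $+\infty$, and keep $y$ fixed. The new $u_k$, $v_j$ and weights tend to zero, and the law of $\mathsf L$ is continuous. Hence $x(y)$, $T$, $\Lambda$, $\mathcal F$ and $\mathbb P(\mathsf L\le T)$ converge to their original values. We may thus assume that both lists have the same even length $N$.

Both sides of (1.7) are invariant under translation of $(\mathbf t,\beta)$ and under $(\mathbf t,\beta,T)\mapsto(\kappa\mathbf t,\kappa\beta,T/\kappa)$ with $\kappa>0$. So we may assume $\beta=i$. By (2.6), it remains to show that $|E(\mathbf t)|\le K\Lambda^{-2}$ when $\Lambda\ge\Lambda_1$. Let $n$ be a large even integer.

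**Step 1: adding points.** Append $n$ copies of $t$ and $n$ copies of $-t$ to $\mathbf t$. The resulting vector $\mathbf t(t)$ is balanced, and $E(\mathbf t(t))\to E(\mathbf t)$ as $t\to\infty$, as above.

Put $m=(1+t^2)^{-1/2}$ and $\varkappa=2nm^3$. Then $\lambda(t)=\lambda+i\varkappa$. Since $\operatorname{Im}\lambda>0$, we have $\Lambda(t)^2\ge\Lambda^2+\varkappa^2$. For $t\ge1$ we have $2nm^4\le|d\varkappa/dt|$, and for $t\le1$ we have $\varkappa\ge cn$. Proposition 4.1 gives
$$|E(\mathbf t)-E(\mathbf t(0))|\le K\int_0^\infty\frac{d\varkappa}{(\Lambda^2+\varkappa^2)^{3/2}}+O(n^{-2})=\frac K{\Lambda^2}+O(n^{-2}).$$

**Step 2: collapsing the original points.** Multiply all numbers $m_lt_l$ by a common factor that decreases from $1$ to $0$. The vector stays balanced, and $\Lambda\ge2n$ throughout. Since $m_l^4|dt_l|\le|d(m_lt_l)|$, the total change in $E$ is $O(Nn^{-3})$.

**Step 3: the endpoint.** Let $N'=N+n$. At $\mathbf 0\in\mathbb R^{2N'}$,
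$$T=\Lambda=2N',\qquad\mathcal S=(\tfrac32-\ln2)N'^2.$$
Formula (2.5) reduces to a Hilbert determinant and gives $\tau=T^{N'^2}G(N'+1)^2/G(2N'+1)$, where $G$ is Barnes' $G$-function. The expansion [20, §5.17]
$$\ln G(z+1)=\tfrac{z^2}2\ln z-\tfrac34z^2+\tfrac z2\ln2\pi-\tfrac1{12}\ln z+\zeta'(-1)-\tfrac1{240z^2}+O(z^{-4})$$
then yields
$$E(\mathbf 0)=-\frac7{240\,(2N')^2}+O(N'^{-4}).\tag{5.1}$$

Adding the three estimates and letting $n\to\infty$ proves (1.7). The vector $\mathbf 0$ is the limit of the admissible lists $a_j=b_k=\epsilon$ as $\epsilon\downarrow0$. Hence (5.1) shows that the exponent $2$ is optimal. ∎

## 6. Proof of Theorem 1.1

The first lemma identifies $\mathcal P$ as a limit of last passage probabilities. This connection is known [6, 7, 18], and we include a proof of the form we need.

**Lemma 6.1.** *Fix $\theta$ and $\alpha$, and let $\mathsf L_N$ correspond to the lists (1.5) truncated to $j,k<N$. If $e^{-T_N}=s_NN^{-1/\rho}$ and $s_N\to s>0$, then $\mathbb P(\mathsf L_N\le T_N)\to\mathcal P(s)$.*

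*Proof.* Put $n_{jk}=1+\alpha+j+k\theta$, $\mu_j=(1+\alpha+j)/\theta$ and $\nu_k=1+\alpha+k\theta$. The $(k,j)$ entry of the inverse of the Cauchy matrix $(1/n_{jk})$ is
$$\frac1{n_{jk}}\cdot\frac{\prod_{k'}n_{jk'}}{\prod_{j'\ne j}(j'-j)}\cdot\frac{\prod_{j'}n_{j'k}}{\prod_{k'\ne k}\theta(k'-k)}.$$
After a diagonal conjugation, (2.4) becomes
$$\mathbb P(\mathsf L_N\le T_N)=\det\Big(\delta_{kk'}-\sum_{j<N}\frac{c_{jk}^{(N)}}{n_{jk}n_{jk'}}\Big)_{k,k'<N},$$
$$c^{(N)}_{jk}=\frac{\theta(-1)^{j+k}s_N^{n_{jk}}}{j!\,k!\,\Gamma(\mu_j)\Gamma(\nu_k)}\cdot\frac{\Gamma(N+\mu_j)}{\Gamma(N-j)N^{\mu_j+j}}\cdot\frac{\Gamma(N+\nu_k)}{\Gamma(N-k)N^{\nu_k+k}}.$$
The last two factors tend to $1$. Since $\Gamma(N+\mu)/\Gamma(N-j)\le(N+\mu)^{\mu+j}$, we have $|c_{jk}^{(N)}|\le A^{j+k+1}/(j!\,k!)$ with $A$ independent of $N$. Hadamard's inequality and dominated convergence allow us to let $N\to\infty$ in the Fredholm series.

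Now write (1.1) as $\sum_kF_k(x)y^{k\theta+\alpha/2}$. Then $\mathcal P(s)=\det\big(\delta_{kk'}-\int_0^sF_k(x)x^{k'\theta+\alpha/2}dx\big)$. Up to a diagonal conjugation, this is the limiting determinant. ∎

Next we locate $\beta$. Define
$$U=\sqrt{\theta q},\qquad V=\sqrt{q/\theta},\qquad\beta_*=\rho\omega(1+iV)^2,\qquad y_*=2\rho\omega V.$$
Regard $v$ and $u$ as functions of $a\ge0$ and $b\ge\delta$. At $\beta=\beta_*$, we have $v(0)=V$ and $u(\delta)=U$.

Replace the sums over $a_j$ and $b_k$ by the integrals
$$I_aF=\int_0^\infty F\,da,\qquad I_bF=\frac1\theta\int_\delta^\infty F\,db,$$
and mark the resulting quantities with a superscript $c$. Using $|da|=\frac y2(1+v^{-2})|dv|$, the analogous formula for $b$, and $\rho\omega=\theta^{2/(1+\theta)}s^\rho$, we find at $\beta_*$ that
$$X^c=y_*\Big(V-\frac U\theta\Big)=0,\qquad\mathcal T^c=\ln\frac{2V}{y_*}+\frac1\theta\ln\frac{2\theta U}{y_*}=-\ln s,$$
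$$\lambda^c=\frac{2y_*V}{1-iU}-\frac{2y_*V}{1+iV},\qquad|\lambda^c|=\Lambda_*.$$

The summands of $X$, $y\mathcal T$ and $\lambda$ have total variation bounded by an absolute constant. A midpoint sum differs from its integral by at most the total variation, whatever the spacing. Hence
$$\varepsilon:=|X(\beta_*)|+|Z(\beta_*)|+|\lambda(\beta_*)-\lambda^c|\le K\tag{6.1}$$
for all values of the parameters.

**Lemma 6.2.** *If $\Lambda_*$ exceeds an absolute constant, then (1.3) has a solution $\beta$, and*
$$\Lambda=\Lambda_*+O(\varepsilon),\qquad\mathcal F(\beta)=\mathcal F(\beta_*)+O(\varepsilon^3/\Lambda_*).$$

*Proof.* For $0\le\sigma\le1$, solve
$$\frac{d\beta}{d\sigma}=-\frac{y^2(\mathcal T(\beta_*)-T)-iyX(\beta_*)}{\lambda(\beta)},\qquad\beta(0)=\beta_*.$$
By (2.2) and (6.1), $|\lambda|\asymp\Lambda_*$ in the disk $|\beta-\beta_*|\le y_*/2$. The speed there is $O(\varepsilon y_*/\Lambda_*)$, so the solution stays in the disk.

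By (2.2), both $\mathcal T-T$ and $X$ equal $1-\sigma$ times their initial values. Hence $\beta(1)$ solves (1.3). The two estimates follow by integrating (2.2) and (2.3) along the path. ∎

*Proof of Theorem 1.1.* Let $\beta=x+iy$ be the solution from Lemma 6.2. It is unique by Lemma 2.1. For the truncated lists, let $\beta_N=x_N+iy$ be the zero of $X$ with the same $y$, and let $T_N$ be the value of their $\mathcal T$ at $\beta_N$.

Monotonicity in $x$ gives $x_N\to x$, and hence $T_N-\rho^{-1}\ln N\to-\ln s$. Since $u_k=O(1/k)$ and $v_j=O(1/j)$, the corresponding values of $\mathcal F$ and $\Lambda$ converge as well. Now apply Theorem 1.5, whose constants do not depend on $N$, and use Lemma 6.1. ∎

## 7. Proof of Theorem 1.2

In this section, constants may depend on the compact set containing $\theta$. We have $\Lambda_*\le4(\omega-\delta)$ and $\delta>-(1+\theta)/2$. So when $\Lambda_*$ is large, $\omega$ is large, $0<q<3/2$, and $\Lambda_*\asymp\omega q^{3/2}$. Unless indicated otherwise, all functions are evaluated at $\beta_*$, and $y=y_*$.

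Put
$$\mathcal N=-\frac{\omega^2}{4\theta}+\frac{\delta\omega}\theta-\Big(\frac{\delta^2}{2\theta}-\frac{1+\theta^2}{24\theta}\Big)\ln\omega-\frac1{24}\ln\big[(1+U^2)(1+V^2)\big].$$

**Proposition 7.1.** *We have $\varepsilon=O(\omega^{-1})$ and $\mathcal F(\beta_*)=\mathcal N-\ln\Gamma_2(1+\alpha)+O(\omega^{-2})$.*

This implies Theorem 1.2. Indeed, Theorem 1.1 and Lemma 6.2 give
$$\ln\mathcal P(s)=\mathcal N-\ln\Gamma_2(1+\alpha)-\frac1{12}\ln\frac{\Lambda_*}4+\zeta'(-1)+O(\omega^{-2}q^{-3}).$$
Inserting $\Lambda_*/4=\omega q^{3/2}[\theta(1+U^2)(1+V^2)]^{-1/2}$ gives (1.6).

We prove the proposition in three steps.

### 7.1 Euler–Maclaurin summation

Let $\langle a\rangle=1+a/\omega$ and $\langle b\rangle=1+(b-\delta)/\omega$. We have $\beta_*=\rho\omega(1+iV)^2$ and $\delta-\bar\beta_*=\rho\omega\theta^{-1}(1+iU)^2$, with $U$ and $V$ bounded. Both numbers have modulus comparable to $\omega$, and their arguments stay away from $\pi$. Hence
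$$|a+\beta_*|\asymp y/v\asymp\omega\langle a\rangle,\qquad|b-\beta_*|\asymp y/u\asymp\omega\langle b\rangle.$$

Say that $F$ has *order* $-p$ in $a$ if $\partial_a^nF=O(\omega^{-n}\langle a\rangle^{-p-n})$ for all $n$. We use the same terminology in $b$, and jointly in two variables. Since $v'=-v/|a+\beta_*|$ and $u'=-u/|b-\beta_*|$, both $u$ and $v$ have order $-1$.

Put $D_aF=\frac1{24}F'(0)$ and $D_bF=\frac\theta{24}F'(\delta)$. The midpoint Euler–Maclaurin formula reads
$$\sum_jF(a_j)=I_aF+D_aF+O\Big(\int|F''''|\Big),\tag{7.1}$$
and likewise for $b$. For order $-3/2$, the three terms on the right are $O(\omega)$, $O(\omega^{-1})$ and $O(\omega^{-3})$. The last two bounds also hold for the regularized sums of order $-1$. This proves $\varepsilon=O(\omega^{-1})$. It also gives
$$W=p_1+d_1+O(\omega^{-3}),\qquad p_1=\frac y4\Big(\frac{U^2}\theta+V^2\Big),\qquad d_1=D_bu+D_av.$$

The kernels $\ell(uu')$ and $\ell(vv')$ have order $-2$ in each variable. The kernel $\ell(-uv)$ is singular at $a+b=0$, so we subtract $\mathcal L(a+b)$, where
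$$\mathcal L(z)=\sum_{m=0}^3(-1)^m\binom3m\ln(z+m\omega).$$
The difference extends smoothly to the whole quadrant $a\ge0$, $b\ge\delta$, and has order $-3/2$ in each variable. To see this, use
$$1-uv=\frac{2(a+b)}{y/u+y/v}.$$
For $a+b\le\omega$, the singular logarithms cancel and the remaining terms are smooth on the scale $\omega$. For $a+b\ge\omega$, we have $1-uv\ge c$ and $\mathcal L^{(n)}(z)=O(\omega^3z^{-3-n})$, so each of the two terms has the stated order.

Applying (7.1) in both variables, we obtain
$$\mathcal F(\beta_*)=\sum_{j,k}\mathcal L(a_j+b_k)+\mathcal M+O(\omega^{-2}).\tag{7.2}$$
Here $\mathcal M$ is obtained from (1.4) by subtracting $\mathcal L$ from the mixed kernel, replacing each double sum by $II+ID+DI$, and replacing $W^2$ by $p_1^2+2p_1d_1$. For fixed $\omega$ and $\theta$, these integrals are real analytic in $\delta\in(-\omega/2,\omega)$. It is therefore enough to compute $\mathcal M$ for small $q$.

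### 7.2 Evaluation of $\mathcal M$

Let $q$ be so small that $q,U,V<1$. Put $e_0=0$ and $e_n=(U^n/\theta+(-V)^n)/n$ for $n\ge1$; note that $e_1=0$. For $n\ge2$,
$$p_n:=I_bu^n-(-1)^nI_av^n=\frac y2(e_{n-1}+e_{n+1}),$$
$$d_n:=D_bu^n-(-1)^nD_av^n=-\frac n{12y}\Big(\frac{\theta U^{n+1}}{1+U^2}+\frac{(-V)^{n+1}}{1+V^2}\Big).$$
The final expressions also hold for $n=1$. Expanding $\ell$ in its power series gives
$$\mathcal M=\sum_{n\ge1}\frac{(-1)^n}{2n}(p_n^2+2p_nd_n)-(I_aI_b+I_aD_b+D_aI_b)\mathcal L.$$

We have $(n^2-1)e_{n-1}e_{n+1}-n^2e_n^2=\theta^{-1}(-q)^{n-1}(U+V)^2$ for $n\ge2$, and $y(U+V)=2\omega q$. Hence
$$\sum_{n\ge1}\frac{(-1)^n}{2n}p_n^2=-\frac{\omega^2}\theta\sum_{n\ge2}\frac{q^{n+1}}{n(n^2-1)}=-\frac{\omega^2}{4\theta}+\frac{\delta\omega}\theta-\frac{3\delta^2}{4\theta}+\frac{\delta^2}{2\theta}\ln\frac\delta\omega.$$
Next, we use
$$\sum_{n\ge1}(-1)^n(e_{n-1}+e_{n+1})w^{n+1}=(1+w^2)\big[\theta^{-1}\ln(1+Uw)+\ln(1-Vw)\big]$$
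at $w=U$ and $w=-V$. This gives
$$\sum_{n\ge1}\frac{(-1)^n}np_nd_n=-\frac1{24}\ln\big[(1+U^2)(1+V^2)\big]-\frac{1+\theta^2}{24\theta}\ln\frac\delta\omega.$$
The two sums add up to $\mathcal N+\mathcal B(\delta)$, where
$$\mathcal B(z)=\Big(\frac{z^2}{2\theta}-\frac{1+\theta^2}{24\theta}\Big)\ln z-\frac{3z^2}{4\theta}.$$

Direct integration gives $(I_aI_b+I_aD_b+D_aI_b)\mathcal L=\sum_{m=0}^3(-1)^m\binom3m\mathcal B(\delta+m\omega)$. The term $\mathcal B(\delta)$ cancels, and
$$\mathcal M=\mathcal N-\sum_{m=1}^3(-1)^m\binom3m\mathcal B(\delta+m\omega).$$
By analyticity, this holds for all $\delta\in(-\omega/2,\omega)$.

### 7.3 The double gamma function

Taken termwise, the third difference $\sum_m(-1)^m\binom3m\zeta_2(\sigma,1+\alpha+m\omega)$ converges for $\operatorname{Re}\sigma>-1$. Differentiating at $\sigma=0$ gives
$$\sum_{j,k}\mathcal L(a_j+b_k)=-\sum_{m=0}^3(-1)^m\binom3m\ln\Gamma_2(1+\alpha+m\omega).$$

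In the representation
$$\zeta_2\Big(\sigma,z+\frac{1+\theta}2\Big)=\frac1{\Gamma(\sigma)}\int_0^\infty\frac{t^{\sigma-1}e^{-zt}\,dt}{4\sinh(t/2)\sinh(\theta t/2)},$$
the reciprocal of the denominator equals $\frac1{\theta t^2}-\frac{1+\theta^2}{24\theta}+O(t^2)$ for all $t>0$. This yields Barnes' expansion
$$-\ln\Gamma_2\Big(z+\frac{1+\theta}2\Big)=\mathcal B(z)+O(z^{-2}),\qquad z\to+\infty.\tag{7.3}$$

Since $1+\alpha=\delta+\frac{1+\theta}2$ and $\delta+m\omega\ge\omega/2$ for $m\ge1$, the terms with $m=1,2,3$ in (7.2) cancel up to $O(\omega^{-2})$. What remains is $\mathcal N-\ln\Gamma_2(1+\alpha)$. This proves Proposition 7.1 and Theorem 1.2. ∎
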